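\documentclass[aps,pra,reprint,amsmath,amssymb]{revtex4-2}

\newcommand{\eps}{\varepsilon}
\newcommand{\Jt}{J_{\rm t}}
\newcommand{\Jm}{J_{\rm m}}
\newcommand{\Jb}{J_{\rm b}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title{Anchor-free $\Delta$-learning with the cluster Gutzwiller approximation: error bounds for continuous and first-order phase boundaries of lattice bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Large clusters make the cluster Gutzwiller method accurate, but also exponentially expensive. Single-anchor $\Delta$-learning (SA-$\Delta$), proposed by Yang, Yue, and Lin, reconstructs a large-cluster phase boundary from two small-cluster curves and one large-cluster critical point, using an empirical rank-one hypothesis. Here we remove the anchor and replace the hypothesis by error bounds. When the coordination number $z$ exceeds a threshold $z_0$, clusters with at most $k$ bonds give every regular boundary arc of a bounded-degree target of any size with relative error at most $(z_0/z)^{k+1}$. First-order and supersolid--superfluid boundaries are included. By contrast, the error of SA-$\Delta$ on the Mott lobe of a rectangular target cannot fall below order $z^{-4}$. For every $z$, including the square and hexagonal lattices, we also derive an anchor-free closed form that is more accurate near the end of the Mott lobe than rank-one reconstruction. Finally, we show that the rank-one hypothesis fails for the extended Bose--Hubbard model on the square lattice. Our $z_0$ is far above 4, so on planar lattices the proved gain is confined to the ends of the lobe.
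\end{abstract}

\maketitle

\section{Introduction}

Ultracold bosons in optical lattices realize the Bose--Hubbard model and its transition from a Mott insulator to a superfluid (SF)~\cite{Fisher,Greiner}. Repulsion between neighboring sites adds charge-density-wave (CDW) and supersolid (SS) phases, separated by both continuous and first-order transitions~\cite{Sengupta,Ohgoe}.

The cluster Gutzwiller method~\cite{Luhmann,McIntosh} locates these transitions by diagonalizing a finite cluster in a self-consistent mean field. Its accuracy improves with the number of sites $s$, while the Hilbert space grows exponentially in $s$.

$\Delta$-learning~\cite{Rama} avoids part of this cost by modeling the difference between a cheap and an expensive calculation. Yang, Yue, and Lin~\cite{YYL} approximate the target boundary by
\begin{equation}
\Jt\simeq\Jb+\rho D_1,\qquad D_1=\Jb-\Jm ,
\label{eq:SA}
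\end{equation}
where $\Jm(\mu)$ and $\Jb(\mu)$ are boundaries of two small clusters. One critical point of the target, the anchor, fixes $\rho$. They report mean errors between $0.014\%$ and $2.858\%$, improving on an earlier regression scheme that needs four points. However, each boundary still requires one exponentially expensive calculation, and the error has no bound. Can the anchor be removed and the error controlled at the same time?

We show that both are possible at large coordination number, for continuous and first-order boundaries alike. The construction, anchor-free $\Delta$-learning (AF-$\Delta$), applies the correction to the self-consistency equations, with weights fixed by the geometry of the target. Its error decays exponentially with the size of the cheap clusters, uniformly in the size of the target (Theorem~1). Two further results hold on the planar lattices themselves: a closed form for the Mott lobe (Theorem~2) and a counterexample to Eq.~\eqref{eq:SA} (Theorem~3). We do not obtain a bound on a whole boundary at $z=3$ or $4$, and we report no numerical calculations.

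The tools have a long history. Equation~\eqref{eq:trunc} is a linked-cluster sum~\cite{Rigol}, used previously for local observables~\cite{Gan} and with edge fields in ordered phases~\cite{Ixert}. Our lemma is a variant of the Kirkwood--Thomas expansion~\cite{KT,DK,Yar}, which Bravyi, DiVincenzo, and Loss turned into an efficient algorithm for weakly coupled spins~\cite{BDL}. The cancellation of dangling bonds is familiar from expansions about mean-field theory~\cite{GY}, and Theorem~2 builds on the stability matrix~\cite{McIntosh} and on hopping expansions~\cite{FM,SP}. What we add are the bounds on self-consistent phase boundaries, the geometric amplitudes, and the lower bounds for Eq.~\eqref{eq:SA}.

Section~\ref{sec:method} formulates the boundary equations, and Sec.~\ref{sec:AF} constructs AF-$\Delta$. Section~\ref{sec:results} treats the optical-lattice models. Section~\ref{sec:compare} compares accuracy and cost, and Sec.~\ref{sec:concl} concludes.

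\section{Cluster Gutzwiller method and the boundary equations}\label{sec:method}

Consider a bipartite lattice with sublattices $\sigma=A,B$, and let $\bar\sigma$ be the sublattice opposite to $\sigma$. Set $U=1$, $t=1/z$, $x=zJ$, and $v=zV$. Each site keeps $q\ge3$ Fock states. All four model classes of Ref.~\cite{YYL} have the form
\begin{equation}
H=\sum_i h_{\sigma(i)}+t\sum_{\langle ij\rangle}O_i\cdot KO_j ,
\end{equation}
where $h_\sigma=\frac12n(n-1)-(\mu-\eps_\sigma)n$, $b=X+iY$, $O=(X,Y,n)$, and $K={\rm diag}(-2x,-2x,v)$. When $z$ varies, $v$ and $\eps_\sigma$ are held fixed.

Let $S$ be a connected cluster in which site $i$ has $d_i\le\bar d$ internal bonds. Rectangles of any size have $\bar d=4$. In mean fields $m=(m_A,m_B)$, the cluster Hamiltonian is, up to a constant,
\begin{align}
H_S&=\sum_{i\in S}\bigl(h_{\sigma(i)}+O_i\cdot Km_{\bar\sigma(i)}\bigr)+t\sum_{\langle ij\rangle\in S}W_{ij},
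\label{eq:HS}\\
W_{ij}&=(O_i-m_{\sigma(i)})\cdot K(O_j-m_{\sigma(j)}).\nonumber
\end{align}
Expanding $W_{ij}$ shows that site $i$ couples to the mean field through $z-d_i$ bonds. We choose the gauge in which the $Y$ components of $m$ vanish.

The updated fields and the energy per site are read out with weights $w_i\ge0$, $\sum_iw_i=1$:
\begin{align}
F_S(m)_\sigma&=\sum_iw_i\langle O_i\rangle ,\nonumber\\
e_S(m)&=\frac12\sum_{\sigma,i}w_i\Bigl\langle h_\sigma+\frac12O_i\cdot K\tilde m_i\Bigr\rangle ,
\label{eq:F}
\end{align}
with $\tilde m_i=m_{\bar\sigma}+t\sum_{j\sim i}(O_j-m_{\bar\sigma})$. The last sum runs over neighbors inside $S$. Each term is a ground-state average, with $S$ placed so that $i$ lies on sublattice $\sigma$. L\"uhmann's scheme~\cite{Luhmann} puts all the weight on a central site. The single-site map is denoted by $f$.

A first-order boundary is a crossing of two solutions,
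\begin{equation}
F_S(m)=m,\quad F_S(m')=m',\quad e_S(m)=e_S(m').
\label{eq:first}
\end{equation}
A continuous boundary breaks a symmetry: $b\to-b$ for an insulator, and $A\leftrightarrow B$ for the SS--SF transition. With $m$ even under that symmetry, its equations are
\begin{equation}
F_S(m)=m,\qquad \det\bigl[1-F_S'(m)\bigr]_{\rm odd}=0 ,
\label{eq:cont}
\end{equation}
where the determinant is taken on odd perturbations. We write either system as $R_S(y)=0$, with $y=(x,m,m')$ or $y=(x,m)$. The single-site system $R_0$ does not depend on $z$.

A \emph{regular arc} is a continuous solution $y_0(\mu)$ of $R_0=0$ on a compact interval, with $x>0$, along which the one-site Hamiltonians in Eq.~\eqref{eq:HS} have nondegenerate ground states and $L=\partial R_0/\partial y$ is invertible. These conditions involve only single-site quantities. The target boundary $\Jt(\mu)$ is given by the solution of $R_S=0$ that continues this arc.

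\section{Anchor-free $\Delta$-learning (AF-$\Delta$)}\label{sec:AF}

For a set $g$ of bonds of $S$, let $o_i(g)$ be one of the local averages in Eq.~\eqref{eq:F}, computed with only the bonds of $g$ treated as internal. Define the increments
\begin{equation}
u_i(g)=\sum_{g'\subseteq g}(-1)^{|g|-|g'|}o_i(g').
\label{eq:u}
\end{equation}
Inclusion--exclusion gives $o_i(S)=\sum_gu_i(g)$. Since $o_i(g)$ depends only on the connected component of $i$, the increment vanishes unless $g$ is empty, or is connected and touches $i$.

AF-$\Delta$ of order $k$ replaces each $o_i(S)$ by
\begin{equation}
o_i^{(k)}=\sum_{|g|\le k}u_i(g)
\label{eq:trunc}
\end{equation}
and solves the resulting system $R^{(k)}=0$ for the boundary $J^{(k)}(\mu)$. Only clusters with at most $k+1$ sites are diagonalized. The target enters through the weighted number of ways in which they fit inside it.

\head{Theorem 1.} \emph{Fix $q$, $\bar d$, and a regular arc. There is a $z_0$ such that the following holds for all $z>z_0$, all targets $S$, all weights $w$, and all $k\ge0$. The systems $R_S=0$ and $R^{(k)}=0$ each have exactly one solution in a fixed neighborhood of $y_0(\mu)$, and along the whole arc}
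\begin{equation}
\frac{|J^{(k)}(\mu)-\Jt(\mu)|}{\Jt(\mu)}\le\Bigl(\frac{z_0}{z}\Bigr)^{k+1}.
\label{eq:main}
\end{equation}

Such a bound is possible at a phase transition because the singularity comes from the self-consistency condition. At fixed $m$ and small $t$, the cluster is a weakly coupled gapped system. The following lemma controls it uniformly in its size.

\head{Lemma.} \emph{Let $H_0$ be a sum of Hermitian one-site terms with nondegenerate ground states and gaps at least $\Gamma$. Let $\mathcal W=\sum_e\mathcal W_e$, where $e$ runs over sites and bonds and the complex matrices $\mathcal W_e$ satisfy}
\[
\|\mathcal W_e\|<\eta=\frac{\Gamma}{140(\bar d+1)}.
\]
\emph{Then $H_0+\mathcal W$ has a simple eigenvalue $E$ that is holomorphic in the $\mathcal W_e$ and is the ground-state energy when they are Hermitian. Its derivative along any site or bond operator $B$ has modulus at most $2\|B\|$.}

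\emph{Proof.} Let $\Omega=\otimes_i\Omega_i$ be the ground state of $H_0$, with energy zero, and put $\Pi=1-|\Omega\rangle\langle\Omega|$. A vector $c\perp\Omega$ splits into components $c_Z\in\otimes_{i\in Z}\Omega_i^\perp$, labeled by the nonempty set $Z$ of excited sites. The operators $\hat c_Z=|c_Z\rangle\langle\Omega_Z|$ commute, because their product vanishes when the sets overlap. Also $[H_0,\hat c_Z]=|H_0c_Z\rangle\langle\Omega_Z|$.

With $\hat c=\sum_Z\hat c_Z$, it follows that $e^{\hat c}\Omega$ is an eigenvector exactly when
\[
c=\Psi(c)\equiv-H_0^{-1}\Pi\,e^{-\hat c}\,\mathcal We^{\hat c}\,\Omega .
\]
We use the norms
\begin{align*}
\|c\|_\infty&=\Gamma^{-1}\max_i\sum_{Z\ni i}\|H_0c_Z\|,\\
\|c\|_1&=\Gamma^{-1}\sum_Z\|H_0c_Z\|,
\end{align*}
and the inequality $\|H_0c_Z\|\ge\Gamma|Z|\,\|c_Z\|$.

Expand $e^{-\hat c}\mathcal W_ee^{\hat c}$ in nested commutators with $\hat c_{Z_1},\dots,\hat c_{Z_n}$. Such a commutator vanishes unless every $Z_l$ meets $e$, and its norm is at most $2^n\eta\prod_l\|c_{Z_l}\|$. Acting on $\Omega$, it excites exactly the sites of $\cup_lZ_l$ outside $e$. The result therefore has at most four components, whose norms sum to at most twice its norm.

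Put $r=\|c\|_\infty$, so that $\sum_{Z\cap e\ne\emptyset}\|c_Z\|\le2r$. A given site $i$ can be excited only if $i\in e$, which leaves $\bar d+1$ choices of $e$, or if $i\in Z_l$ for some $l$, which leaves $(\bar d+1)|Z_l|$ choices. Summing both cases gives
\[
\|\Psi(c)\|_\infty\le\frac{(1+2r)e^{4r}}{70}<\frac1{16}\qquad(r\le\tfrac14).
\]
By Cauchy's estimate, $\Psi$ contracts the ball $r\le1/16$ with constant $1/3$. Its iterates converge uniformly to a fixed point, which is thus holomorphic in the $\mathcal W_e$.

At the fixed point, the same counting without a marked site gives
\[
\|\Psi'\delta c\|_1\le\frac{4\eta(\bar d+1)e^{4r}}{\Gamma}\|\delta c\|_1\le\frac{\|\delta c\|_1}{20}.
\]
The operator $e^{-\hat c}(H_0+\mathcal W-E)e^{\hat c}$ annihilates $\Omega$, and its block on $\Omega^\perp$ is $H_0(1-\Psi')$. This block is invertible, so $E$ is simple. In the Hermitian case, $E$ crosses no other level as $\mathcal W$ is switched on, and so remains the lowest.

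Finally, the derivative of $\Psi$ along $B$ at fixed $c$ has norm at most $2e^{4r}\|B\|/\Gamma$ in $\|\cdot\|_1$. The fixed point therefore has derivative $\|\delta c\|_1\le3\|B\|/\Gamma$. In $E=\sum_e\langle\Omega|\mathcal W_ee^{\hat c}|\Omega\rangle$, only sets $Z\subseteq e$ contribute to the term $e$. Hence
\[
|\delta E|\le e^{1/8}\bigl[\|B\|+\eta(\bar d+1)\|\delta c\|_1\bigr]\le2\|B\|.\quad\square
\]

\emph{Proof of Theorem 1.} Give each internal bond its own coupling $t_e$. Take for $H_0$ the one-site part of Eq.~\eqref{eq:HS} at $y_0(\mu)$, treating $m$ and $m'$ separately in the first-order case. By compactness, its gap has a positive lower bound along the arc.

There are therefore $r_1,t_1>0$ such that the lemma applies for complex $|y-y_0|<2r_1$ and $|t_e|<t_1$. By the Hellmann--Feynman theorem, each $o_i$ extends holomorphically to this domain, with $|o_i|\le M$. None of $r_1,t_1,M$ depends on $S$, $w$, $z$, or $\mu$.

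As a function of $(t_e)_{e\in g}$, the increment $u_i(g)$ is bounded by $2^{|g|}M$ and vanishes whenever one $t_e$ vanishes. The Schwarz lemma in each variable gives
\[
|u_i(g)|\le M(2t/t_1)^{|g|}.
\]
A connected set of $n$ bonds touching $i$ is traced by a walk of $2n$ steps from $i$, so there are at most $\bar d^{2n}$ such sets. With $\theta=2\bar d^{2}t/t_1\le1/2$, we obtain
\[
|o_i(S)-o_i^{(k)}|\le2M\theta^{k+1}.
\]
Averaging with $w$ preserves this bound, and Cauchy's estimate extends it to derivatives in $m$. Thus, for $|y-y_0|\le r_1$,
\begin{equation}
|R_S-R^{(k)}|\le C\theta^{k+1},\qquad R^{(0)}=R_0 .
\label{eq:Rbound}
\end{equation}

Choose $r_2<r_1/2$ so that $\|1-L^{-1}R_0'\|\le1/4$, and $x$ stays away from zero, on the ball $|y-y_0|\le r_2$. By Eq.~\eqref{eq:Rbound}, both $R_S$ and $R^{(k)}$ differ from $R_0$ by $O(\theta)$ on this ball, together with their first derivatives. For small $\theta$, both maps $y\mapsto y-L^{-1}R(y)$ are therefore contractions of the ball with constant $1/2$.

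Their fixed points are unique, hence real, and differ by at most $2\|L^{-1}\|C\theta^{k+1}$. Dividing by $x$ and absorbing the constants into $z_0$ gives Eq.~\eqref{eq:main}. $\square$

The lowest order of this expansion explains the rank-one hypothesis and determines its amplitude.

\head{Corollary 1.} \emph{Let $\Jm$ and $\Jb$ be the single-site and dimer boundaries, and put $\alpha_w=\sum_iw_id_i$. On every regular arc, $D_1/\Jm=O(z^{-2})$ and, uniformly in $S$,}
\[
\Jt=\Jm+\alpha_wD_1+O(z^{-3})\,\Jm .
\]

\emph{Proof.} Expand $o_i$ to second order in the $t_e$. A connected monomial $t_e$ or $t_et_{e'}$, $e\ne e'$, has an end site $j\ne i$ whose bond enters linearly. Its coefficient therefore contains the factor $\langle O_j\rangle-m_{\sigma(j)}$, a component of $f(m)-m$. The remaining monomials are $t_e^2$ with $e\ni i$. Hence
\[
F_S-m=(1+tN)(f-m)+\alpha_wt^2G+O(t^3),
\]
where $N(y)$ is bounded and respects the symmetry, and $G(y)$ is independent of $S$. The energy has the analogous expansion.

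At $y_0$ we have $f=m$, so that
\[
1-F_S'=(1+tN)(1-f')-\alpha_wt^2G'+O(t^3).
\]
In the continuous case, $\det(1-f')_{\rm odd}=0$ as well. For either type of boundary it follows that $R_S(y_0)=\alpha_wt^2R_*+O(t^3)$, with $R_*$ independent of $S$. Since $R_S'(y_0)=L+O(t)$, the solution moves by $-\alpha_wt^2L^{-1}R_*+O(t^3)$. The dimer is the case $\alpha_w=1$. $\square$

\section{Results for the optical-lattice models}\label{sec:results}

\subsection{Homogeneous systems}

Take $V=\eps_\sigma=0$ and $0<\mu<1$. The single-site boundary is
\[
\Jm=\frac{x_0}{z},\qquad x_0=\frac{\mu(1-\mu)}{1+\mu},
\]
and $D_1$ is again the dimer correction. Here we can avoid the assumption of large $z$.

Let $S$ have adjacency matrix $\mathcal A$ and at least one external bond. The matrix
\begin{equation}
P_{ij}=\frac{\mathcal A_{ij}+(z-d_i)w_j}{z}
\end{equation}
describes a random walk that restarts from $w$ whenever it leaves $S$. Let $\pi$ be its stationary distribution. Define
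\begin{align}
\alpha&=\sum_i\pi_id_i, &(1-P)\xi&=d-\alpha,\nonumber\\
\kappa&=\sum_i\pi_i(d_i-\alpha)\xi_i, &\beta&=2\alpha(\alpha-1)-\kappa .
\label{eq:ab}
\end{align}
The vector $\xi$ is fixed up to a constant, which does not affect $\kappa$.

\head{Theorem 2.} \emph{There are $J_0,C>0$, depending on $S$, $w$, and $q$ but not on $z$ or $\mu$, such that whenever $\Jm\le J_0$ the first instability of the Mott solution satisfies}
\begin{equation}
\Bigl|\Jt-\Jm-\alpha D_1-\beta\frac{D_1^2}{\Jm}\Bigr|\le\frac{C\Jm^4}{z}.
\label{eq:closed}
\end{equation}
\emph{Moreover, $D_1=6\mu^2z^{-3}[1+O(\mu)]$ as $\mu\to0$.}

\emph{Proof.} Give each bond its own hopping $J_e$. Let $\chi$ be the response matrix of the isolated cluster, so that a perturbation $-\sum_j\zeta_j(b_j+b_j^\dagger)$ produces $\langle b\rangle=\chi\zeta$ to first order.

We first show that $\chi^{-1}$ is analytic for small $J_e$, uniformly on $0\le\mu\le1$. Away from the ends this is ordinary perturbation theory. Near $\mu=0$, the $s$ one-hole states form an isolated band in their particle-number sector. They contribute
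\[
\mathcal M^{-1}=\mathcal Y^{T}(\mu+\mathcal T)^{-1}\mathcal Y
\]
to $\chi$, with analytic matrices $\mathcal T=O(J)$ and $\mathcal Y=1+O(J)$. The remainder $\mathcal R$ is analytic. Thus $\chi^{-1}=(1+\mathcal M\mathcal R)^{-1}\mathcal M$ is analytic near $J_e=\mu=0$. The one-particle band gives the same conclusion at $\mu=1$.

Next consider a monomial of degree at most three in $(\chi^{-1})_{ij}$. Its bonds are connected and touch $i$ and $j$, because $\chi$ is block diagonal on disconnected clusters. They form a tree, because the lattice has no triangles.

Set all other hoppings to zero. Any bond $e=\langle ll'\rangle$ of the tree then joins two independent pieces, and changes the energy at first order by $-2J_e\langle b_l\rangle\langle b_{l'}\rangle$. This gives $\delta\chi=J_e\chi\mathcal A_e\chi$, where $\mathcal A_e$ is the adjacency matrix of $e$. Hence $\delta\chi^{-1}=-J_e\mathcal A_e$, independently of the other hoppings in the tree.

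Only $J_e$, $J_e^2$, and $J_e^3$ can therefore occur. By the transformation $b_l\to-b_l$, even powers are diagonal and odd powers are off diagonal. Consequently
\begin{align*}
\chi^{-1}&=x_0-J\mathcal A+\Sigma,\\
\Sigma&=a_2J^2\,{\rm diag}(d)+a_3J^3\mathcal A+O(J^4),
\end{align*}
where $a_2(\mu)$ and $a_3(\mu)$ are bounded and independent of the cluster.

For $\phi_i=\langle b_i\rangle$, linearized self-consistency reads $(\chi^{-1}\phi)_i=J(z-d_i)\,w\cdot\phi$, or
\[
(xP-\Sigma)\phi=x_0\phi .
\]
The first solution comes from the simple eigenvalue $1$ of $P$. This eigenvalue remains simple as $z\to\infty$, so perturbation theory about it is uniform in $z$. With $u(J)=a_2J^2+a_3J^3$, second-order perturbation theory gives
\begin{equation}
x-x_0=\alpha u(J)-\kappa\frac{u(J)^2}{x}+O(J^4).
\label{eq:eig}
\end{equation}
Because $\|\mathcal A\|<z$, the matrix $\chi^{-1}$ stays positive up to this solution. The isolated cluster therefore keeps unit filling, as assumed.

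The dimer has $\alpha=1$ and $\kappa=0$, so $u(\Jb)=zD_1+O(\Jm^4)$. For the target, Eq.~\eqref{eq:eig} first gives $\Jt-\Jb=(\alpha-1)D_1+O(\Jm^3)$. Between these two hoppings, $u'=2zD_1/\Jm+O(\Jm^2)$. Hence
\[
u(\Jt)=zD_1+2(\alpha-1)\frac{zD_1^2}{\Jm}+O(\Jm^4).
\]
Substitution in Eq.~\eqref{eq:eig} proves Eq.~\eqref{eq:closed}.

Finally, the lowest one- and two-particle levels of the isolated dimer cross at $\mu=J-4J^2+O(J^4)$. There the symmetric eigenvalue $x_0-J+u+O(J^4)$ of $\chi^{-1}$ vanishes. Since $x_0=\mu-2\mu^2+O(\mu^3)$, this forces $a_2(0)=6$, which gives the stated form of $D_1$. $\square$

Table~\ref{tab} lists the amplitudes for the square-lattice targets of Ref.~\cite{YYL}. They follow from Eq.~\eqref{eq:ab} after grouping the sites by symmetry. If an anchor is available, one can add $\rho'\Jm^4$ to the closed form and fix $\rho'$ there. The resulting curve is exact at the anchor and keeps its fourth-order accuracy at both ends of the lobe.

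\begin{table}[t]
\caption{Amplitudes for $z=4$ with central readout. The entries of $\pi$ and $\xi$ refer to the classes of central, edge, and corner sites.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Target&$\pi$&$\xi$&$\alpha$&$\beta$\\
\hline
$2\times2$&uniform&$0$&$2$&$4$\\
$3\times3$&$(3,4,2)/9$&$-(0,8,14)/9$&$28/9$&$3088/243$\\
$4\times4$&$(5,4,1)/10$&$-(0,6,10)/5$&$17/5$&$1981/125$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Inhomogeneous systems}

We first spell out regularity for the bipartite and extended models. For an insulator with nondegenerate one-site Fock ground states, Eq.~\eqref{eq:cont} at the single-site level fixes the densities and requires $1-x^2\chi_A\chi_B=0$. Here $\chi_\sigma$ are the one-site susceptibilities. The Jacobian is triangular and invertible. Theorem~1 thus applies to every compact arc, away from the lobe ends, of the Mott, bipartite-lattice, and CDW--SS instability lines.

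On a CDW--SF line, suppose that $1-f'$ is invertible at both solutions. Along each branch, the Hellmann--Feynman theorem gives $de/dx=-\langle b_A\rangle\langle b_B\rangle$. This vanishes in the CDW and is nonzero in the SF, so the crossing is regular.

An SS--SF arc is regular if $1-f'$ is invertible on even fields and the odd determinant crosses zero with nonzero slope along the SF branch. For these last two boundaries we assume the stated single-site conditions and have not mapped where they hold.

The CDW lobe behaves differently at its end $\mu\to0$, where the one-site gap closes while $V$ stays finite. The hard-square limit suggests a boundary linear in $\mu$~\cite{ZH}. We show that this conflicts with Eq.~\eqref{eq:SA} at the parameters of Ref.~\cite{YYL}. In the next statement, a boundary is the infimum of the hoppings at which the energy minimum is not attained at half filling.

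\head{Theorem 3.} \emph{Take the square lattice with $V=1/4$ and $\eps_\sigma=0$. Let the target be either the infinite lattice or the variational problem over products of $L_1\times L_2$ cluster states, with even sides and $L_1\ge4$. For small $\mu>0$,}
\[
\Jt\le8\mu,\qquad \Jm\ge\sqrt{\mu/128}.
\]
\emph{For any baseline $\Jb$ and all but at most one $\rho$, the relative error of Eq.~\eqref{eq:SA} is unbounded as $\mu\to0$.}

\emph{Proof.} On a torus with $N_s$ sites,
\[
H=-J\sum_eT_e+\frac Q8+\Bigl(\frac12-\mu\Bigr)\sum_in_i-\frac{N_s}4 ,
\]
where $T_e$ is the hopping operator on $e$ and $Q=\sum_{\langle ij\rangle}(n_i+n_j-1)^2$. Let $Q_e$ be the part of $Q$ on the six bonds adjacent to $e$, so that $\sum_eQ_e=6Q$.

A hop $(l+1,l')\to(l,l'+1)$ across $e$ has amplitude $a=\sqrt{(l+1)(l'+1)}$. On each of the three other bonds at the first site, it changes a term $j^2$ into $(j-1)^2$, with an integer $j\ge l$. These two values sum to at least $(l+1)^2/4$. The second site is analogous. The values of $Q_e$ before and after the hop thus obey $Q_e+Q_e'\ge3a^2/2$.

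Put $p=Q_e/96+64J^2$. Then $pp'\ge J^2a^2$, and the amplitudes of the two configurations satisfy $2Ja|\psi\psi'|\le p|\psi|^2+p'|\psi'|^2$. Each configuration takes part in at most two hops across $e$, so
\[
JT_e\le Q_e/48+128J^2 .
\]
Every half-filled state therefore has energy per site at least $-\mu/2-256J^2$.

For a trial state, leave alternate rows empty. In the other rows, place single bosons in symmetric two-site orbitals, each followed by an empty site. This can be done inside the tiles at density at least $1/8$. No two bosons interact, so the energy per site is at most $-J/8$. For $J=8\mu$ and $\mu<2^{-15}$, this lies below every half-filled state. Hence $\Jt\le8\mu$.

In the single-site theory, let $n_\sigma$, $p_\sigma$, and $\phi_\sigma$ be the averages of $n$, $n(n-1)/2$, and $b$, with $n_A\ge n_B$. The energy per pair of sites is
\[
\mathcal E=p_A+p_B-\mu(n_A+n_B)+n_An_B-2x\phi_A\phi_B .
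\]
Let $P_0$ be the probability that an $A$ site is empty. Then $P_0\le1-n_A+p_A$, and the Cauchy--Schwarz inequality gives $|\phi_A|\le\sqrt{n_A}(\sqrt{P_0}+\sqrt{2p_A})$.

Put $\Lambda=1-n_A+3p_A\ge P_0+2p_A$. From $\phi_A^2\le2n_A\Lambda$ and $\phi_B^2\le n_B$ we get
\[
\mathcal E+\mu\ge p_A+\mu(1-n_A-n_B)+\tfrac12n_An_B-4x^2\Lambda .
\]
Take $\mu\le1/8$. If $n_A\ge2\mu$, then $n_An_B/2\ge\mu n_B$. Otherwise $1-n_A-n_B\ge1/2$. In both cases,
\[
\mathcal E+\mu\ge(\mu/2-4x^2)\Lambda .
\]
The CDW has $\mathcal E=-\mu$. For $x^2<\mu/8$ a minimizer thus has $\Lambda=0$, so $A$ is singly occupied and then $B$ is empty. This proves the bound on $\Jm$.

If Eq.~\eqref{eq:SA} gave an $O(\mu)$ prediction for two values of $\rho$, then $D_1$, $\Jb$, and $\Jm$ would all be $O(\mu)$, a contradiction. $\square$

This failure concerns small hoppings that the scoring rule of Ref.~\cite{YYL} discards. It does not contradict the errors reported there. It does show that the shape of the correction is not preserved in the thermodynamic limit.

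\section{Comparison with existing approaches}\label{sec:compare}

\subsection{Accuracy}

Theorem~2 limits the accuracy of SA-$\Delta$ for every choice of anchor.

\head{Corollary 2.} \emph{Consider Eq.~\eqref{eq:SA} on the homogeneous Mott lobe, with single-site and dimer inputs.}

\emph{(a) At fixed $z$ and $\beta\ne0$, its relative error as $\mu\to0$ is of exact order $\mu$ if $\rho\ne\alpha-1$, and of exact order $\mu^2$ otherwise. The anchor-free form in Eq.~\eqref{eq:closed} has relative error $O(\mu^3)$.}

\emph{(b) For each rectangular target with both sides at least 2, there are a regular arc and $c>0$ such that, for all large $z$ and every $\rho$, its largest relative error on the arc is at least $cz^{-4}$.}

\emph{Proof.} By Theorem~2, uniformly in $z$,
\begin{equation}
\frac{\Jt-\Jb-\rho D_1}{D_1}=\alpha-1-\rho+\frac{6\beta\mu+O(\mu^2)}{z^2},
\label{eq:res}
\end{equation}
and $D_1/\Jt=6\mu z^{-2}[1+O(\mu)]$. This proves (a).

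As $z\to\infty$, $\alpha$ and $\kappa$ tend to the mean and variance of $d_i$ under $w$. A rectangle has $2\le d_i\le4$, so the limit of $\beta$ is at least $4-1=3$. For a small fixed $\mu_1$, the right side of Eq.~\eqref{eq:res} therefore changes by at least $c'z^{-2}$ between $\mu_1$ and $2\mu_1$, whatever the value of $\rho$. At one of these points its modulus is at least half of this. Multiplying by $D_1/\Jt$ proves (b). $\square$

Part (a) covers all three square-lattice targets in Table~\ref{tab}. For other inputs, such as the four-site baseline used on the hexagonal lattice, apply Eq.~\eqref{eq:closed} to all three clusters. The relative error of SA-$\Delta$ is then at least of order $\mu^2$ unless their three points $(\alpha,\beta)$ are collinear.

By part (b), AF-$\Delta$ with $k=4$ already surpasses SA-$\Delta$ at large $z$. It uses at most five sites and has error $O(z^{-5})$. Each further bond gains another factor $z_0/z$ in the bound.

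\subsection{Computational cost}

One evaluation of Eq.~\eqref{eq:trunc} for all sites requires $O(s\,2^k\bar d^{2k})$ diagonalizations of dimension at most $q^{k+1}$. The derivatives in Eq.~\eqref{eq:cont} come from the same spectra. The contraction in the proof of Theorem~1 reaches precision $\eps$ in $O(\log(1/\eps))$ steps.

For $z\ge2z_0$, the choice $k=\lceil\log_2(1/\eps)\rceil$ gives relative error $O(\eps)$ with $s\,\eps^{-O(1)}$ arithmetic operations per chemical potential. This is linear in the target size, whereas one exact anchor requires a state vector of dimension exponential in $s$. The closed form of Theorem~2 needs only the dimer curve and two linear systems of size $s$.

\section{Conclusions}\label{sec:concl}

At large coordination number, small clusters determine the regular phase boundaries of an arbitrarily large bounded-degree cluster to any accuracy, without an anchor. This includes first-order and supersolid--superfluid boundaries. The rank-one hypothesis is the leading term of the expansion, with an amplitude fixed by geometry, and it fails at higher order.

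On the square and hexagonal lattices the improvement is partial. We have a more accurate anchor-free formula near the end of the Mott lobe, and a counterexample to the rank-one hypothesis for the CDW lobe. AF-$\Delta$ is defined on these lattices too, and becomes exact when $k$ reaches the number of bonds in the target. Whether small $k$ already improves on the mean errors of Ref.~\cite{YYL} remains open.

\end{document}
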